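\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\clA}{\mathcal A}
\newcommand{\clH}{\mathcal H}
\newcommand{\clL}{\mathcal L}
\newcommand{\clM}{\mathcal M}
\newcommand{\clN}{\mathcal N}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of spectral averaging]
{A short proof of spectral averaging\\ for trace compatible operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral shift function, spectral averaging, infinitesimal spectral
flow, trace compatible operators, semifinite von Neumann algebra}
\subjclass[2020]{Primary 47A55; Secondary 46L51}

\begin{abstract}
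Azamov and Sukochev showed that on a trace compatible affine space the integral
of infinitesimal spectral flow is path independent, satisfies Krein's formula
and is absolutely continuous. We deduce all three statements from one explicit
formula for this integral. The proof is self-contained, and does not assume
Krein's theorem for trace class perturbations. No positivity hypothesis is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ and $V$ be self-adjoint operators, with $V$ of trace class. The spectral
shift function of Lifshits \cite{Li} and Krein \cite{Kr} is the integrable
function $\xi$ for which
\begin{equation}\label{F:Krein}
  \Tr\big(f(H+V)-f(H)\big)=\int_\R f'(\lambda)\xi(\lambda)\,d\lambda,
  \qquad f\in\Cc(\R).
\end{equation}
Birman and Solomyak \cite{BS} expressed it as an average along the segment
$H_r=H+rV$:
\begin{equation}\label{F:BS}
  \int_\R\phi(\lambda)\xi(\lambda)\,d\lambda
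  =\int_0^1\Tr\big(\dot H_r\,\phi(H_r)\big)\,dr .
\end{equation}
A short derivation of \eqref{F:BS} is due to Simon \cite{Si}. Krein's theorem
was carried over to semifinite von Neumann algebras in \cite{CP,ADS}. Later
proofs of it rest on Weyl--von Neumann approximation \cite{PSZ} or, for the
usual trace, on dilation theory \cite{MNP}.

Azamov and Sukochev \cite{AS} took \eqref{F:BS} as the definition of $\xi$ on a
\emph{trace compatible} affine space, where the products $V\phi(H)$ are of trace
class but $V$ need not be. Their main result \cite[Theorem 2.9]{AS} has three
parts, each with its own proof. Path independence is obtained by differentiating
a line integral with respect to its endpoint, using the double operator
integrals of \cite{ACDS,ACS}. Krein's formula takes a second computation with
these integrals. Absolute continuity is proved when every perturbation is a
difference of positive ones from the same space. That proof combines the
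semifinite Krein theorem \cite{ADS} for the pairs $f(H),f(H+V)$, a change of
variables formula, and a translation invariance argument for the singular part.

In this note we evaluate the integral instead. Let $Q$ be the spectral
projection of $H$ for $\{|\lambda|>n\}$, with $n$ large. The operator $H+QVQ$
differs from $H+V$ by a trace class operator, and on a prescribed bounded
interval it has \emph{exactly} the same spectral measure as $H$. It follows that
\begin{equation}\label{F:main}
  \int_0^1\tau\big(\dot H_r\,\phi(H_r)\big)\,dr
  =\tau\big(F(H+V)-F(H+QVQ)\big),\qquad F'=\phi,
\end{equation}
for a path from $H$ to $H+V$, where $\tau$ is the trace. Path independence and
Krein's formula can be read off from \eqref{F:main}, and absolute continuity
takes one residue computation. The outcome is Theorem~\ref{T:main}, which is the
theorem of \cite{AS} for an arbitrary semifinite algebra, without the positivity
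hypothesis and with a local $L^1$ bound for $\xi$.

Two of the ingredients are adaptations of known arguments, and we prove both in
full. Lemma~\ref{L:two} is a version for two paths of the rule
$\frac d{dr}\Tr F(H_r)=\Tr(\dot H_rF'(H_r))$ of \cite{BS,Si}. It is derived from
the classical Fourier--Duhamel representation, which is also used in
\cite{ACDS,AS,PSZ}. Lemma~\ref{L:av} is the spectral averaging argument from the
theory of random operators \cite{SW,KoS,CH}, with a trace in place of a vector
state; see \cite{KS} for its history. The step that I have not found in the
literature is the exact reduction \eqref{F:main}. The nearest device is the
cut-off $(1-Q)V(1-Q)$ of \cite{CLPS} (see also \cite{vNS}), which only
approximates $V$ and requires a passage to the limit. Here the off-diagonal
blocks of $V$ are kept, and one finite $n$ suffices.

\section{Results}

Let $\tau$ be a faithful normal semifinite trace on a von Neumann algebra $\clN$
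acting in a Hilbert space $\clH$. All self-adjoint operators below are
affiliated with $\clN$, and $E^H$ is the spectral measure of $H$. We write
$\clL^1$ for the ideal of those $X\in\clN$ with $\norm X_1=\tau(|X|)<\infty$.

We recall the definitions of \cite{AS}. Let $\clA_0$ be a real vector space of
self-adjoint elements of $\clN$, with a locally convex topology at least as
strong as the norm topology. An affine space $\clA$ of self-adjoint operators
modelled on $\clA_0$ is \emph{trace compatible} if, for every $H\in\clA$ and
$\phi\in\Cc(\R)$, the map $(X,Y)\mapsto X\phi(H+Y)$ is continuous from
$\clA_0^2$ to $(\clL^1,\norm\cdot_1)$. A path $\Gamma=\{H_r\}_{r\in[0,1]}$ is
\emph{piecewise smooth} if $[0,1]$ splits into finitely many closed intervals on
which it is $C^1$. The integral of \emph{infinitesimal spectral flow} along such
a path in $\clA$ is
\[
  \xi_\Gamma(\phi)=\int_0^1\tau\big(\dot H_r\,\phi(H_r)\big)\,dr,
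  \qquad\phi\in\Cc(\R).
\]

Operator integrals are taken in the weak sense, and we use the standard rule for
their traces. If $Z$ is a weakly continuous $\clN$-valued function on a product
of intervals, and $\norm Z+\norm Z_1$ has an integrable majorant,
then\footnote{For completeness, put $Y=\int Z$. The left and right supports of
the values of $Z$ at rational points are countable suprema of $\tau$-finite
projections. Hence there are $\tau$-finite projections $p_k\uparrow p$ with
$Z=pZp$ everywhere. For $U\in\clN$ the normal functional $\tau(p_kU\,\cdot)$
commutes with the integral, so $\tau(p_kUY)\to\int\tau(UZ)$ by dominated
convergence. Take first a partial isometry $U$ with $UY=|Y|$, and then $U=1$.}
\begin{equation}\label{F:Fub}
  \Big\lVert\int Z\,\Big\rVert_1\le\int\norm Z_1,\qquad
  \tau\Big(\int Z\Big)=\int\tau(Z).
\end{equation}

\begin{lemma}\label{L:two}
Let $A_r$ and $B_r$, $r\in[0,1]$, be paths of bounded self-adjoint perturbations
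of the operator $A_0=B_0$. Suppose that they are piecewise smooth in norm and
that $\sup_r\norm{\dot A_r-\dot B_r}_1<\infty$. If $F'=\phi\in\Cc(\R)$, then
$F(A_1)-F(B_1)\in\clL^1$ and
\[
  \tau\big(F(A_1)-F(B_1)\big)
  =\int_0^1\tau\big(\dot A_r\,\phi(A_r)-\dot B_r\,\phi(B_r)\big)\,dr .
\]
\end{lemma}

\begin{proof}
Write $\phi(x)=\int_\R m(t)e^{itx}\,dt$ with $m$ a Schwartz function, so that
$F(x)=F(0)+\int_\R m(t)\frac{e^{itx}-1}{it}\,dt$. For self-adjoint $A,B$ that
differ by a bounded operator, Duhamel's formula
\begin{equation}\label{F:Duh}
  e^{itA}-e^{itB}=it\int_0^1e^{istA}(A-B)e^{i(1-s)tB}\,ds
\end{equation}
gives, on their common domain and hence everywhere,
\begin{equation}\label{F:diff}
  F(A)-F(B)=\int_\R\int_0^1m(t)\,e^{istA}(A-B)e^{i(1-s)tB}\,ds\,dt .
\end{equation}
Put $X_A=e^{istA_r}$ and $Y_A=\dot A_re^{i(1-s)tA_r}$, and define $X_B,Y_B$
likewise. Apply \eqref{F:diff} to $A_{r+h},A_r$ and divide by $h$. Since
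$\norm{e^{itA}-e^{itB}}\le|t|\,\norm{A-B}$, we obtain the piecewise continuous
norm derivative $\frac d{dr}F(A_r)=\iint m(t)X_AY_A\,ds\,dt$. The same holds for
$B_r$, and so
\begin{equation}\label{F:triple}
  F(A_1)-F(B_1)=\int_0^1\int_\R\int_0^1m(t)\,(X_AY_A-X_BY_B)\,ds\,dt\,dr .
\end{equation}

By \eqref{F:Fub}, $\norm{A_r-B_r}_1$ is bounded. By \eqref{F:Duh}, the trace
norms of $X_A-X_B$ and $Y_A-Y_B$ are therefore $O(1+|t|)$, uniformly in $r$ and
$s$. Consequently the operators
\begin{align*}
  X_AY_A-X_BY_B&=(X_A-X_B)Y_A+X_B(Y_A-Y_B),\\
  Y_AX_A-Y_BX_B&=Y_A(X_A-X_B)+(Y_A-Y_B)X_B
\end{align*}
have trace norms $O(1+|t|)$ and equal traces. The second one is
$\dot A_re^{itA_r}-\dot B_re^{itB_r}$, and its integral against $m(t)\,dt$ is
$\dot A_r\phi(A_r)-\dot B_r\phi(B_r)$. It remains to take the trace of
\eqref{F:triple}, using \eqref{F:Fub} on each smooth piece.
\end{proof}

The next proposition is the main step.

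\begin{prop}\label{P:cut}
Let $\Gamma=\{H+V_r\}$ be a piecewise smooth path in a trace compatible affine
space, with $V_0=0$ and $V_1=V$. Let $a>0$ and $n\ge a+\max_r\norm{V_r}$, and put
\[
  P=E^H_{[-n,n]},\qquad Q=1-P,\qquad K=H+QVQ .
\]
\begin{enumerate}
\item[(i)] If $g\in\Cc(-a,a)$, then $g(K)=g(H)$.
\item[(ii)] If $F'=\phi\in\Cc(-a,a)$, then $F(H+V)-F(K)\in\clL^1$ and
\[
  \xi_\Gamma(\phi)=\tau\big(F(H+V)-F(K)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $H_r=H+V_r$ and $K_r=H+QV_rQ$. The subspaces $P\clH$ and $Q\clH$ reduce
$K_r$. On $P\clH$ we have $K_r=H$. For $u\in Q\clH$ in the domain of $H$ we have
\[
  \norm{K_ru}\ge(n-\norm{V_r})\norm u\ge a\norm u,
\]
so the part of $K_r$ in $Q\clH$ has no spectrum in $(-a,a)$. Hence
$g(K_r)=Pg(H)=g(H)$ for every $r$, which proves (i). In particular,
\begin{equation}\label{F:zero}
  \dot K_r\,\phi(K_r)=Q\dot V_rQ\,P\phi(H)=0 .
\end{equation}

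Choose $\psi\in\Cc(\R)$ equal to $1$ on $[-n,n]$. Since $P=\psi(H)P$,
\begin{equation}\label{F:blocks}
  \norm{\dot H_r-\dot K_r}_1=\norm{\dot V_rP+P\dot V_rQ}_1
  \le2\norm{\dot V_rP}_1\le2\norm{\dot V_r\,\psi(H)}_1 .
\end{equation}
By trace compatibility the right-hand side is piecewise continuous in $r$, and
so it is bounded. Now (ii) follows from \eqref{F:zero} and Lemma~\ref{L:two},
applied to $H_r$ and $K_r$.
\end{proof}

\begin{lemma}\label{L:av}
Let $L$ be self-adjoint and let $0\le W\in\clL^1$. The finite positive measure
\[
  \mu(g)=\int_0^1\tau\big(Wg(L+rW)\big)\,dr,\qquad g\in C_0(\R),
\]
is absolutely continuous.
\end{lemma}

\begin{proof}
For $0\le X\in\clL^1$ define a positive measure of mass at most $\pi\tau(X)$ by
\[
  \nu_X(g)=\int_\R\tau\big(Xg(L+rW)\big)\frac{dr}{1+r^2},\qquad g\in C_0(\R).
\]
Let $\varepsilon>0$ and $e=E^W_{(\varepsilon,\infty)}$, so that
$\tau(e)<\infty$. Then $\mu\le2\nu_{eW}+2\nu_{(1-e)W}$, and the mass of the last
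term tends to $0$ with $\varepsilon$. It is therefore enough to show that
$\nu_{eW}$ is absolutely continuous.

Fix $z$ with $\Im z>0$. For $\Im w\le0$ the imaginary part of $L+wW-z$ is at
most $-\Im z$, so this operator and its adjoint are bounded below by $\Im z$.
Thus $R(w)=(L+wW-z)^{-1}\in\clN$ is bounded on the closed lower half-plane and
holomorphic near it. Closing the contour around the pole $w=-i$, we get
\[
  \int_\R\frac{d\nu_{eW}(\lambda)}{\lambda-z}
  =\int_\R\frac{\tau(eWR(r))}{1+r^2}\,dr=\pi\tau(eWR)=\pi\tau(eT),
\]
where $R=R(-i)$ and $T=W^{1/2}RW^{1/2}$. The identity $\Im R=R^*(W+\Im z)R$
gives $T^*T\le\Im T$. Hence $\norm T^2\le\norm T$, that is, $\norm T\le1$. So
the Cauchy transform of $\nu_{eW}$ is bounded by $\pi\tau(e)$ in the upper
half-plane, and Stieltjes inversion yields $d\nu_{eW}\le\tau(e)\,d\lambda$.
\end{proof}

We can now prove the theorem of Azamov and Sukochev.

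\begin{thm}\label{T:main}
Let $\clA$ be a trace compatible affine space for $(\clN,\tau)$, and let
$H,H+V\in\clA$.
\begin{enumerate}
\item[(a)] The functional $\xi=\xi_\Gamma$ is the same for all piecewise smooth
paths $\Gamma$ in $\clA$ from $H$ to $H+V$.
\item[(b)] For every $f\in\Cc(\R)$ we have $f(H+V)-f(H)\in\clL^1$ and
\[
  \tau\big(f(H+V)-f(H)\big)=\xi(f').
\]
\item[(c)] $\xi$ is an absolutely continuous measure. For every $a>0$ its
density satisfies
\[
  \int_{-a}^a|\xi(\lambda)|\,d\lambda\le2\,\norm{VE^H_{[-n,n]}}_1,
  \qquad n=a+\norm V .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) Given $\phi$ and two paths, choose $a$ and $n$ in Proposition~\ref{P:cut}
large enough for both. The value in (ii) does not involve the path.

(b) Choose $a$ with $f\in\Cc(-a,a)$. Apply (ii) with $F=f$ and (i) with $g=f$.

(c) Apply Proposition~\ref{P:cut} to $V_r=rV$, with $n=a+\norm V$. By
\eqref{F:blocks}, the operator $W=V-QVQ$ satisfies $\norm W_1\le2\norm{VP}_1<\infty$.
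Let $W_\pm$ be its positive and negative parts, and put $L=K-W_-$. The paths
$L+rW_+$ and $L+rW_-$ both start at $L$, and they end at $H+V$ and $K$
respectively. By (ii) and Lemma~\ref{L:two}, for $\phi\in\Cc(-a,a)$,
\[
  \xi(\phi)=\int_0^1\tau\big(W_+\phi(L+rW_+)\big)\,dr
           -\int_0^1\tau\big(W_-\phi(L+rW_-)\big)\,dr .
\]
By Lemma~\ref{L:av}, $\xi$ is given on $(-a,a)$ by a density of $L^1$ norm at
most $\tau(W_+)+\tau(W_-)=\norm W_1$. The densities for different $a$ agree
almost everywhere on overlaps, since they represent the same functional.
\end{proof}

We end with a remark on examples, which is not needed above: trace compatibility
can be checked at a single point. For a self-adjoint $H$, let $\clM_H$ be the
space of all $V=V^*\in\clN$ such that $V\phi(H)\in\clL^1$ for every
$\phi\in\Cc(\R)$, with the seminorms $\norm V$ and $\norm{V\phi(H)}_1$. Let
$V\in\clM_H$, $\phi\in\Cc(-a,a)$ and $n\ge a+\norm V$. The proof of
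Proposition~\ref{P:cut}(i) used only the boundedness of $V$, so
$\phi(H)=\phi(H+QVQ)$. Then \eqref{F:diff} and \eqref{F:Fub} give
\[
  \norm{X\phi(H+V)-X\phi(H)}_1\le C_\phi\,\norm X\,\norm{VE^H_{[-n,n]}}_1,
  \qquad X\in\clN .
\]
Hence $\clM_{H+V}=\clM_H$ with the same topology, and $(X,Y)\mapsto X\phi(H+Y)$
is continuous at each point $(X,0)$. A change of base point gives continuity
everywhere, so $H+\clM_H$ is trace compatible.

For instance, let $H$ be the Laplacian or a free Dirac operator on $\R^d$. Then
$\phi(H)$ is a Fourier multiplier with bounded, compactly supported symbol. The
operator $u(x)v(-i\nabla)$ is of trace class whenever $u$ and $v$ are bounded
and compactly supported \cite[Theorem 4.5]{SiT}. Thus Theorem~\ref{T:main}
applies to every bounded, compactly supported Hermitian potential. The gauge
condition imposed on Dirac potentials in \cite{AS} is not required.

\end{document}
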